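\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Discovery Potential for Doubly Charged Higgs Bosons in
Beam-Induced Like-Sign Collisions at CLIC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Projections for single production of a doubly charged Higgs boson,
$\Delta^{--}$, in $e^+e^-$ running have relied on virtual photons. We show
that at a 3~TeV linear collider most of the signal comes instead from real
beamstrahlung photons and from the pairs they create in the field of the
oncoming bunch. We derive both contributions in closed form, in the standard
uniform field model of the bunch crossing. For $M_\Delta=1.2$--$2.4$~TeV the
total rate at CLIC is 5 to 7 times the conventional rate for ideal beams.
With 5~ab$^{-1}$, like-sign dimuons probe a universal Yukawa coupling of
$(0.9\text{--}2.9)\times10^{-3}$ in this mass range. Virtual $\Delta$
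exchange probes $M_\Delta/\sqrt{h_{ee}h_{\mu\mu}}$ up to 18~TeV, eight times
the present muonium bound. No dedicated $e^-e^-$ or $e\gamma$ run is needed.
\end{abstract}

\maketitle

\section{Introduction}

The discovery of one Higgs doublet leaves open whether other scalar
multiplets exist. A triplet is a well motivated candidate because it can give
neutrinos Majorana masses. It contains a doubly charged state, $\Delta^{--}$,
which can decay to two leptons of the same sign. Pair production of this
state is governed by its gauge charges. Single production at a lepton
collider reaches up to twice the mass and measures the Yukawa coupling.

Godfrey, Kalyniak and Romanenko \cite{gkr} studied single production in
$e^+e^-\to e^+e^+\mu^-\mu^-$ by folding $e^-\gamma\to e^+\mu^-\mu^-$ with the
Weizs\"acker-Williams spectrum. They found that LEP2 could reach about
190~GeV for a coupling of 0.1, and larger masses through virtual exchange.
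Earlier work on the subprocess is in Refs.~\cite{egamma,gregores}, and OPAL
carried out a search \cite{opal}. The reaction
$e^+e^-\to e^+e^+\Delta^{--}$ has since been studied for future colliders,
including CLIC \cite{dev,crivellin,clicbsm}.

The rate of this reaction is set by the probability of finding an electron in
the positron beam. With virtual photons, the chain $e^+\to\gamma\to e^-$
costs two perturbative splittings. At CLIC the field of the oncoming bunch
performs the first step with a probability of order one, and it can also
perform the second. Here we calculate the resulting signal and show that it
dominates single production for $M_\Delta$ between $0.4\sqrt s$ and
$0.8\sqrt s$.

We normalize the couplings as in Ref.~\cite{gkr},
\begin{equation}
{\cal L}_{Yuk}=\sum_\ell h_{\ell\ell}\,\overline{\ell^c}P_L\ell\,\Delta^{++}
+{\rm h.c.},\qquad
\Gamma(\Delta^{--}\to\ell^-\ell^-)=\frac{h_{\ell\ell}^2M_\Delta}{8\pi},
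\end{equation}
and take them real and flavour diagonal. Muonium-antimuonium conversion
\cite{macs} requires $\sqrt{h_{ee}h_{\mu\mu}}/M_\Delta<0.44$~TeV$^{-1}$ at
90\% C.L. \cite{gkr}. Bhabha scattering at LEP requires
$h_{ee}/M_\Delta\lesssim0.35$~TeV$^{-1}$ \cite{dev,li}. For equal leptonic
branching ratios, ATLAS excludes masses below 0.90 to 1.08~TeV, depending on
the model \cite{atlas}. We therefore consider $M_\Delta\ge1.2$~TeV.

The closest earlier study is that of Crivellin {\it et al.}
\cite{crivellin}. They take beamstrahlung into account, but their signal has
an $e^+e^-$ initial state. Li {\it et al.} \cite{li} recently considered
dedicated $e^-e^-$ and laser $e\gamma$ runs at CLIC. We compare with both in
the next section.

The beam physics that we use is known. Beamstrahlung was proposed as a photon
source in Ref.~\cite{bd}, and coherent pair creation at colliders was
analysed in Ref.~\cite{ct}. The like-sign collisions it causes appear in
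simulations of CLIC backgrounds \cite{dalena}. Secondary beam particles have
been proposed as a way to produce electroweak multiplets and neutral
resonances at wakefield colliders \cite{wake}. To our knowledge they have not
been included in the reach for doubly charged bosons.

\section{Calculations and Results}

We consider a like-sign lepton pair of invariant mass
$\sqrt{\hat s}=\sqrt{\tau s}\ge1.2$~TeV and total transverse momentum below
$p_c=100$~GeV. Spectator leptons need not be seen. Since $p_c^2\ll\hat s$,
the rate factorizes as in the equivalent particle approach of
Ref.~\cite{gregores}:
\begin{equation}
\sigma=2\int d\tau\,\Phi(\tau)\,\hat\sigma(\tau s).
\label{conv}
\end{equation}
Here $\Phi\,d\tau$ is the $e^-e^-$ luminosity divided by the total $e^+e^-$
luminosity, and the factor 2 counts $e^+e^+$ collisions.

Only one helicity amplitude contributes to $e^-e^-\to\mu^-\mu^-$. Its modulus
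is $4h_{ee}h_{\mu\mu}\hat s/|\hat s-M_\Delta^2+iM_\Delta\Gamma_\Delta|$, so
the muons are isotropic in the pair rest frame. Averaging over spins and
dividing by two for identical muons gives
\begin{equation}
\hat\sigma=\frac{h_{ee}^2h_{\mu\mu}^2}{8\pi}\,
\frac{\hat s}{(\hat s-M_\Delta^2)^2+M_\Delta^2\Gamma_\Delta^2}
\;\longrightarrow\;\pi h_{ee}^2B_{\mu\mu}\,\delta(\hat s-M_\Delta^2),
\label{sighat}
\end{equation}
where the last form holds for a narrow resonance with branching ratio
$B_{\mu\mu}$. We assume unpolarized beams, so the results also hold for
right-handed couplings.

To find $\Phi$ we use the uniform field model of the bunch crossing
\cite{chen}. Each bunch sees a constant field. Its strength is $\Upsilon$,
the field in the rest frame of a beam particle in units of the critical
field. Let $E_b=\sqrt s/2$ and $\kappa=2/(3\Upsilon)$, and introduce the
synchrotron functions
\begin{equation}
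F(\xi)=\xi\int_\xi^\infty K_{5/3}(u)\,du,\qquad G(\xi)=\xi K_{2/3}(\xi).
\end{equation}
They satisfy $G<F<0.92$ and $G<0.61$. The ratio $F/G$ falls from 2 to 1 as
$\xi$ grows.

In a constant field, the rates for a lepton of energy $xE_b$ to radiate a
fraction $y$ of its energy, and for a photon of energy $yE_b$ to convert and
give a fraction $z$ to the electron, are \cite{bks}
\begin{align}
\frac{dW_\gamma}{dy}&=\frac{\alpha m_e^2}{\sqrt3\pi xE_b}
\left[\int_\xi^\infty K_{5/3}+\frac{y^2}{1-y}K_{2/3}(\xi)\right],
&\xi&=\frac{\kappa y}{x(1-y)},\\
\frac{dW_{ee}}{dz}&=\frac{\alpha m_e^2}{\sqrt3\pi yE_b}
\left[\int_\xi^\infty K_{1/3}+\frac{P(z)}{z(1-z)}K_{2/3}(\xi)\right],
&\xi&=\frac{\kappa}{yz(1-z)},
\end{align}
with $P(z)=z^2+(1-z)^2$. The identity $K_{1/3}+K_{5/3}=-2K_{2/3}'$ gives
$\xi\int_\xi^\infty K_{1/3}=2G-F$. Both rates then carry the same prefactor,
$\alpha m_e^2/(\sqrt3\pi\kappa E_b)$. We measure time $t$ in units of the
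mean time between emissions by a full energy lepton, so that
\begin{equation}
\frac{dW_\gamma}{dy}=\frac{g}{Zy},\quad g=(1-y)F+y^2G,\qquad
\frac{dW_{ee}}{dz}=\frac{G-z(1-z)F}{Z},
\label{rates}
\end{equation}
where $Z=\int_0^1g\,dy/y$ is evaluated at $x=1$.

Let a full crossing last a time $n$. When two particles collide, the time
each has spent in the field is fixed by the position of the other within its
bunch. The two times are therefore independent and uniform on $[0,n]$. All
the averages we need follow from
\begin{equation}
r(a)=\langle e^{-at}\rangle=\frac{1-e^{-an}}{an}.
\end{equation}

The 3~TeV CLIC beams of Ref.~\cite{dalena} radiate 2.1 photons per particle.
Their bunch parameters correspond to a mean $\Upsilon$ of 4.9. To describe
the particles that contribute to the luminosity we adopt the weaker effective
field
\begin{equation}
\Upsilon=10/3\quad(\kappa=0.2),\qquad n=1.6 .
\label{pars}
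\end{equation}
These two values are related to the nominal ones by the usual scaling
$n\propto\Upsilon(1+\Upsilon^{2/3})^{-1/2}$ \cite{chen}. Table~\ref{tabg}
lists $g(y)$. For $y\le0.2$, the small $\xi$ expansion gives
\begin{equation}
\int_0^y g\,\frac{dy'}{y'}\simeq
3.771\,y^{1/3}\left(1-\frac y6\right)-0.363\,y+0.27\,y^{7/3}.
\end{equation}
This equals 1.013, 1.686 and 2.066 at $y=0.02$, 0.1 and 0.2. The remaining
range contributes 0.87, so $Z=2.93$.

Two published numbers support the choice (\ref{pars}). Photons with $y>0.02$
are emitted at a rate 0.655, so neither lepton has emitted one in a fraction
$r(0.655)^2=0.38$ of collisions. This approximates the fraction of luminosity
within 1\% of the nominal $\sqrt s$, which simulations put between 0.34
\cite{cdr} and 0.41 \cite{dalena}. The ratio of $e\gamma$ to $e^+e^-$
luminosity is about $n/2=0.8$ in the model, and 0.79 in simulation
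\cite{mekala}.

We treat energy loss as follows. Any lepton that has emitted a photon with
$y>0.1$ is dropped from then on, both as a collision partner and as a source
of further photons. This can only lower the rate. We neglect the energy lost
in softer emissions, which averages 1.4\% per unit $t$. Beam leptons are then
removed at the rate $\lambda=1-1.686/Z=0.425$.

For secondary leptons of any energy, and for photons, the removal rates obey
\begin{align}
W_\gamma(y>0.1)&\le\frac1Z\int_{0.1}^1\frac{dy}{y}
\left[0.92(1-y)+0.61y^2\right]<0.55\equiv\lambda',\\
W_{ee}&\le\frac{G(0.8)}{Z}\int_0^1dz\,[1-z(1-z)]<0.16\equiv\beta .
\end{align}
The second line uses $F>G$ and $\xi\ge4\kappa=0.8$, beyond which $G$
decreases from $G(0.8)=0.547$. We use the upper bounds $\lambda'$ and $\beta$
as the removal rates, which again lowers the signal.

The time integrals for a surviving beam lepton, a surviving photon and a
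surviving pair electron are
\begin{align}
A_0&=r(\lambda)=0.726,\nonumber\\
A_1&=\Big\langle\int_0^tdt_1\,e^{-\lambda t_1-\beta(t-t_1)}\Big\rangle
=\frac{r(\beta)-r(\lambda)}{\lambda-\beta}=0.591,\nonumber\\
A_2&=\Big\langle\int_0^tdt_2\int_0^{t_2}dt_1\,
e^{-\lambda t_1-\beta(t_2-t_1)-\lambda'(t-t_2)}\Big\rangle\nonumber\\
&=\frac{1}{\lambda'-\beta}
\left[A_1-\frac{r(\lambda)-r(\lambda')}{\lambda'-\lambda}\right]=0.274 .
\end{align}
Here $t_1$ is the time of emission and $t_2$ the time of conversion.

An electron of energy $xE_b$ can appear in the positron beam in three ways:
from a virtual photon ($f_v$), from a real photon that splits in the hard
collision ($f_s$), or from a real photon that has already converted in the
field ($f_c$). The last two do not overlap, because converted photons have
been removed from $A_1$. The electron meets a surviving particle of the other
beam, so $x=\tau$ and
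\begin{equation}
\Phi(\tau)=A_0\left[f_v(\tau)+f_s(\tau)+f_c(\tau)\right].
\label{Phi}
\end{equation}
We omit collisions of two secondary particles, which would add to the signal.

The electron distribution in a real photon is \cite{bfk}
\begin{align}
k_s(z)&=\frac{\alpha}{2\pi}\int_0^{p_c^2}dp_T^2
\left[\frac{P(z)}{p_T^2+m_e^2}+\frac{2z(1-z)m_e^2}{(p_T^2+m_e^2)^2}\right]
\nonumber\\
&=\frac{\alpha}{2\pi}\left[(L-1)P(z)+1\right],
\label{ks}
\end{align}
with $L=\ln(p_c^2/m_e^2)=24.37$ and $\alpha=1/137$. For a virtual photon, the
ordering of the two virtualities gives $L^2/2$ at leading logarithmic order.
This leads to the known result \cite{bbn}, multiplied here by the survival
factor of the parent:
\begin{align}
xf_v(x)&=\frac{A_0}{2}\left(\frac{\alpha L}{2\pi}\right)^2H(x),\label{fv}\\
H(x)&=x\int_x^1dy\,\frac{1+(1-y)^2}{y^2}\,P\!\left(\frac xy\right)
=\frac43+x-x^2-\frac43x^3+2x(1+x)\ln x .\nonumber
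\end{align}

The two beam-induced terms follow from Eq.~(\ref{rates}):
\begin{equation}
f_s=\frac{A_1}{Z}\int_x^1\frac{dy}{y^2}\,g(y)\,k_s(x/y),\qquad
f_c\ge\frac{A_2}{Z}\int_x^1\frac{dy}{y^2}\,g(y)\,k_c(x/y).
\label{fsfc}
\end{equation}
In the second we have used $z(1-z)\le1/4$ and defined
$k_c(z)=[G(\xi)-F(\xi)/4]/Z$, with $\xi=\kappa/[x(1-z)]$.

These integrals can be done in closed form because $g$ is nearly flat. For
$0.16\le x\le0.64$, replacing $g(y)$ by $0.55\,\theta(0.85-y)$ decreases both
of them. To see this, note that $g>0.55$ on $[0.16,0.72]$. On $[0.72,0.85]$
the step exceeds $g$ by a total area of 0.006. On $[0.85,0.94]$ it omits an
area of 0.025. The kernel $k_s$ varies by less than a factor of two. The
kernel $k_c$ increases with $y$ at fixed $x$, since $G-F/4$ decreases for
$\xi\ge0.8$. The weight $k/y^2$ in the omitted interval is thus at least
$\frac12(0.72/0.94)^2=0.29$ times its largest value on $[0.72,0.85]$. Since
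$0.29\times0.025>0.006$, the claim follows.

Now set $b=0.55/Z=0.188$ and $z_0=x/0.85$, and change variables to $z=x/y$.
The first integral is elementary:
\begin{equation}
xf_s\ge bA_1\frac{\alpha}{2\pi}
\left[(L-1)\,\frac{1-z_0^3+(1-z_0)^3}{3}+1-z_0\right].
\label{fs}
\end{equation}
For the second, let $\xi_0=\kappa/[x(1-z_0)]$, $F_0=F(\xi_0)$ and
$G_0=G(\xi_0)$. The recurrence $K_{5/3}-K_{1/3}=4K_{2/3}/(3\xi)$ gives
\begin{equation}
\int_{z_0}^1dz\,G(\xi)=\frac{\kappa}{x}\int_{\xi_0}^\infty
\frac{K_{2/3}(\xi)}{\xi}\,d\xi=\frac32(1-z_0)(F_0-G_0).
\end{equation}
Over this range $F\le(F_0/G_0)\,G$, and therefore
\begin{equation}
xf_c\ge\frac{3bA_2}{2Z}\,(1-z_0)(F_0-G_0)\left(1-\frac{F_0}{4G_0}\right).
\label{fc}
\end{equation}

We use the right-hand sides of Eqs.~(\ref{fs}) and (\ref{fc}) from here on.
Table~\ref{tabflux} gives their values and the inputs needed to reproduce
them. The beam-induced terms make up 93 to 95\% of $\Phi$.

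The model neglects the deflection of pair particles by the oncoming bunch, so
$f_c$ is the least certain term. Over the range of Table~\ref{tabflux} it
corresponds to a like-sign luminosity $2A_0\int f_c\,dx\simeq0.3\%$ of the
total. The simulation of Ref.~\cite{dalena}, which includes the deflection,
finds about 1\% over all energies. The two are compatible, but this does not
test the shape of the spectrum. We therefore also give limits with $f_c=0$.

The other approximations matter less. Lowering $n$ to 1.3 gives
$(A_0,A_1,A_2)=(0.77,0.51,0.20)$ and reduces $\Phi$ by less than 20\%. The
neglected soft losses shift $\tau$ by about 3\%, which changes $\Phi$ by
about 10\% at the largest mass and by less elsewhere. Ordinary QED radiative
corrections are not included.

For the discovery limits we take ${\cal L}=5$~ab$^{-1}$ at $\sqrt s=3$~TeV
\cite{clic} and, as in Ref.~\cite{gkr}, an efficiency $\epsilon=0.9$ per
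lepton. We require $|\cos\theta^*|<c_0=0.7$ in the pair rest frame. The
laboratory rapidity of each lepton is then at most
${\rm artanh}\,c_0+\frac12\ln(1/\tau)\le1.79$. This lies inside the
acceptance $|\cos\theta|<0.95$ of Ref.~\cite{gkr}, so the signal acceptance
is $c_0$. Equations (\ref{conv}) and (\ref{sighat}) give
\begin{equation}
N_{\mu\mu}=\pi c_0\,{\cal N}\,h_{ee}^2B_{\mu\mu},\qquad
{\cal N}=\frac{2{\cal L}\epsilon^2\,\tau\Phi(\tau)}{M_\Delta^2}
=3.15\times10^9\,\frac{\tau\Phi(\tau)}{(M_\Delta/{\rm TeV})^2},
\label{N}
\end{equation}
with $\tau=M_\Delta^2/s$.

We adopt the three event criterion and the two width scenarios of
Ref.~\cite{gkr}. In both, $h_{ee}=h_{\mu\mu}=h_{\tau\tau}=h$ and
$\Gamma_\Delta=3h^2M_\Delta/8\pi+\Gamma_b$, with a bosonic width $\Gamma_b$
of zero or 1.5~GeV. The limits are shown in Table~\ref{tablim}. For
$\Gamma_b=0$ they run from $h=0.9\times10^{-3}$ at 1.2~TeV to
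$2.9\times10^{-3}$ at 2.4~TeV. For any other decay pattern, the limit on
$h_{ee}\sqrt{B_{\mu\mu}}$ is that column divided by $\sqrt3$. Removing the
coherent pairs entirely weakens the limits by a factor of at most 1.5.

The extra flux also enhances backgrounds. The one with the same kinematics as
the signal is M{\o}ller scattering. For $\hat s\gg M_Z^2$, $Z$ exchange
multiplies the $LL$, $RR$ and $LR$ amplitudes of QED by
$a_L=1/(4s_W^2c_W^2)$, $a_R=1/c_W^2$ and $a_X=1/(2c_W^2)$. With
$c=|\cos\theta^*|$,
\begin{equation}
\frac{d\hat\sigma_M}{dc}=\frac{\pi\alpha^2}{\hat s}
\left\{\frac{8(a_L^2+a_R^2)}{(1-c^2)^2}
+a_X^2\,\frac{(1+c)^4+(1-c)^4}{(1-c^2)^2}\right\}.
\end{equation}
For $s_W^2=0.231$ and $\alpha=1/128$, the integral up to $c_0$ is
$\hat\sigma_M=35.2\,\pi\alpha^2/\hat s=6.75\times10^{-3}/\hat s$. We assume
that the peak is contained in a mass window of $\pm2\%$, for which
$\Delta\ln\tau=0.08$.

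In the dimuon channel each beam must supply a muon. Setting $m_e\to m_\mu$ in
Eq.~(\ref{fs}) and adding $f_v$, which overestimates the virtual photon term
for muons, gives $xf_\mu\lesssim1.4\times10^{-3}(1-x)$. Folding two such
distributions,
\begin{equation}
\tau\Phi_{\mu\mu}\lesssim2\times10^{-6}
\left[(1+\tau)\ln\frac1\tau-2(1-\tau)\right].
\end{equation}
At the five tabulated masses this gives about 1.0, 0.35, 0.11, 0.03 and 0.01
events in the window, and 0.3 events in total above 1.8~TeV. This background
is noticeable only at the lowest mass.

We have not calculated backgrounds with neutrinos, against which the cut
$p_c$ and the mass window act, or those from a wrongly measured charge. The
latter call for a muon charge misidentification rate of order $10^{-4}$ or
less. Both need a detector study. If $N$ signal events are required instead
of three, the $\Gamma_b=0$ limits scale as $\sqrt{N/3}$.

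If $\Delta$ decays only to electrons, the signal is a peak above the $e^\pm
e^\pm$ continuum. The M{\o}ller amplitude is real, so its interference with
the resonance is odd about the peak and cancels in a narrow symmetric window.
We then have $S=\pi c_0{\cal N}h_{ee}^2$ and $B=5.4\times10^{-4}{\cal N}$.
The condition $S=5\sqrt B$ becomes
\begin{equation}
h_{ee}=0.23\,{\cal N}^{-1/4}.
\end{equation}
This gives the last column of Table~\ref{tablim}, where $S/B$ lies between
0.1 and 0.3. A background ten times larger would raise these couplings by a
factor of 1.8.

For $M_\Delta\gg\sqrt s$ the signal is a like-sign dimuon continuum. We count
only pairs between 1.8 and 2.4~TeV. The trapezoidal rule applied to
Table~\ref{tabflux} gives $\int_{0.36}^{0.64}\tau\Phi\,d\tau=4.4\times10^{-4}$,
so that
\begin{equation}
N_{\mu\mu}=2{\cal L}\epsilon^2c_0\,
\frac{s\,h_{ee}^2h_{\mu\mu}^2}{8\pi M_\Delta^4}\int\tau\Phi\,d\tau
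=3.5\times10^5\,\frac{h_{ee}^2h_{\mu\mu}^2}{(M_\Delta/{\rm TeV})^4}.
\end{equation}
Three events correspond to
\begin{equation}
M_\Delta/\sqrt{h_{ee}h_{\mu\mu}}=18~{\rm TeV},
\label{contact}
\end{equation}
or 15~TeV if $f_c=0$. The present muonium bound on this scale is 2.3~TeV, from
a conversion probability below $8.3\times10^{-11}$. The probability of
$10^{-13}$ that MACE aims to surpass \cite{mace} corresponds, under the same
conditions, to 12~TeV. Bhabha scattering is complementary: it is very
sensitive to $h_{ee}$ \cite{crivellin}, but it does not involve $h_{\mu\mu}$
or show that flavour is violated.

We now compare with earlier work. To keep the luminosity and statistical
criterion the same, we recompute the rate of the reaction
$e^+e^-\to e^+e^+\Delta^{--}$ used in Refs.~\cite{gkr,dev,crivellin,clicbsm},
at leading logarithmic order. We favour it by giving it monochromatic beams
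and no transverse momentum cut:
\begin{equation}
\tau\Phi_0(\tau)=\frac12\left(\frac{\alpha}{2\pi}
\ln\frac{\tau s}{m_e^2}\right)^2H(\tau).
\label{Phi0}
\end{equation}
As a check, Eqs.~(\ref{N}) and (\ref{Phi0}) with the LEP2 energies and
luminosities of Ref.~\cite{gkr} give $h=0.023$ at $M_\Delta=160$~GeV. That
paper finds 0.03, so our baseline does not understate its result.

At CLIC, $\Phi/\Phi_0$ lies between 5.0 and 7.1. The $\Gamma_b=0$ limits
improve by the square root of this ratio, a factor of 2.2 to 2.7. If the
conventional mechanism is given the same cut and treatment of energy loss as
ours, the ratio is 14 to 21 and the limits improve by a factor of 3.7 to 4.5.
The limits for $\Gamma_b=1.5$~GeV, for the electron channel and for virtual
exchange improve as the fourth root. For example, $\Phi_0$ gives 11.5~TeV in
place of Eq.~(\ref{contact}).

For a $\Delta$ coupled only to electrons, Li {\it et al.} \cite{li} find
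$5\sigma$ sensitivity to $h_{ee}\simeq0.05$--$0.15$ in dedicated $e^-e^-$ and
$e\gamma$ runs of 25 to 50~fb$^{-1}$. Our values of 0.005--0.009 are about
ten times smaller. This is not a like-for-like comparison, since we use the
much larger $e^+e^-$ data set and they include a detector simulation. An
$e^-e^-$ run tuned to a known $M_\Delta$ would be more sensitive than either.

The mass dependence of our results follows the beamstrahlung spectrum. The
function $g(y)$ is flat up to $y\simeq0.8$ and then falls exponentially, so
the gain fades as $M_\Delta$ approaches $\sqrt s$. Since the spectrum ends
near $y=1/(1+\kappa)$, there is no such gain at circular colliders, where
$\Upsilon\ll1$. Below $M_\Delta=1.5$~TeV, pair production would reveal the
$\Delta$ for any $h$, and the process studied here would measure $h_{ee}$.
Above that mass it is a discovery channel.

\section{Summary}

A multi-TeV $e^+e^-$ linear collider also delivers like-sign collisions over
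a broad range of energies. We obtained their luminosity in closed form,
Eqs.~(\ref{Phi}), (\ref{fv}), (\ref{fs}) and (\ref{fc}), and applied it to
doubly charged Higgs bosons at CLIC. For $M_\Delta=1.2$--$2.4$~TeV the single
production rate is 5 to 7 times that of the virtual photon mechanism with
ideal beams. Like-sign dimuons probe $h=(0.9\text{--}2.9)\times10^{-3}$ when
leptonic decays dominate, and virtual exchange probes
$M_\Delta/\sqrt{h_{ee}h_{\mu\mu}}$ up to 18~TeV.

These are leading order projections in a uniform field model matched to
published beam properties, and they set no new limit from existing data.
Precise values will need beam-beam and detector simulations that include
$e^\pm\gamma$ and $e^\pm e^\pm$ initial states in the signal.

\newpage

\begin{table}[h]
\caption{The function $g(y)$ of Eq.~(\ref{rates}) for $\kappa=0.2$ and $x=1$.}
\label{tabg}
\begin{ruledtabular}
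\begin{tabular}{lccccccccccc}
$y$ & 0.10 & 0.16 & 0.20 & 1/3 & 1/2 & 2/3 & 0.75 & 0.80 & 0.85 & 0.90 & 0.94\\
\hline
$g$ & 0.511 & 0.559 & 0.577 & 0.598 & 0.592 & 0.570 & 0.540 & 0.499 & 0.420
& 0.27 & 0.095\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[h]
\caption{The $e^-e^-$ luminosity in $e^+e^-$ running at $\sqrt s=3$~TeV.
$\Phi_0$ is the conventional virtual photon result for ideal beams.}
\label{tabflux}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$M_\Delta$ (TeV) & 1.2 & 1.5 & 1.8 & 2.1 & 2.4\\
\hline
$\tau$ & 0.16 & 0.25 & 0.36 & 0.49 & 0.64\\
$\xi_0$ & 1.540 & 1.133 & 0.964 & 0.964 & 1.265\\
$G_0$ & 0.350 & 0.458 & 0.504 & 0.504 & 0.422\\
$F_0-G_0$ & 0.0864 & 0.1355 & 0.1633 & 0.1633 & 0.1171\\
$H$ & 0.782 & 0.634 & 0.501 & 0.385 & 0.277\\
\hline
$10^3\,\tau f_v$ & 0.227 & 0.184 & 0.146 & 0.112 & 0.081\\
$10^3\,\tau f_s$ & 1.64 & 1.42 & 1.19 & 0.94 & 0.62\\
$10^3\,\tau f_c$ & 1.27 & 1.70 & 1.66 & 1.22 & 0.52\\
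\hline
$10^3\,\tau\Phi$ & 2.28 & 2.40 & 2.18 & 1.65 & 0.89\\
$10^3\,\tau\Phi_0$ & 0.454 & 0.379 & 0.307 & 0.241 & 0.177\\
$\Phi/\Phi_0$ & 5.0 & 6.3 & 7.1 & 6.9 & 5.0\\
$10^{-6}\,{\cal N}$ & 4.99 & 3.37 & 2.12 & 1.18 & 0.485\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[h]
\caption{Discovery limits on the Yukawa coupling, in units of $10^{-3}$, for
5~ab$^{-1}$ at $\sqrt s=3$~TeV. The dimuon columns give the universal
coupling $h$ that yields three events. The last column gives the value of
$h_{ee}$ for which $S=5\sqrt B$ when $\Delta$ decays only to electrons.}
\label{tablim}
\begin{ruledtabular}
\begin{tabular}{cccccc}
 & \multicolumn{3}{c}{$\mu^\pm\mu^\pm$, $\Gamma_b=0$}
 & $\mu^\pm\mu^\pm$, $\Gamma_b=1.5$~GeV & $e^\pm e^\pm$\\
$M_\Delta$ (TeV) & $\Phi_0$ & $\Phi$ with $f_c=0$ & $\Phi$ & $\Phi$ & $\Phi$\\
\hline
1.2 & 2.0 & 1.2 & 0.9 & 10 & 4.9\\
1.5 & 2.8 & 1.6 & 1.1 & 10 & 5.4\\
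1.8 & 3.7 & 2.1 & 1.4 & 11 & 6.0\\
2.1 & 4.9 & 2.7 & 1.9 & 12 & 7.0\\
2.4 & 6.5 & 3.8 & 2.9 & 15 & 8.7\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
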